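\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\per}{\operatorname{per}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Dir}{\mathcal D}

\title{Faster Fencing with $k$ Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-cluster fencing problem, $n$ points in the plane are to be enclosed by at most $k$ closed curves of minimum total length. Abrahamsen et al.\ (STOC 2018) solved it in $O(n^{27})$ time. For every fixed $\eta>0$, we give a randomized algorithm that finds an exact optimum with high probability in time $O(n^{3+\eta}(n+k^2))$, which is $O(n^{5+\eta})$ for all $k$. No assumption is made on the coordinates. We also show that a near-linear algorithm, as is known for the variant with opening costs, would compute $(\min,+)$-convolutions in $\tilde O(n^{3/2})$ time.
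\end{abstract}

\section{Introduction}

Capoyleas, Rote, and Woeginger~\cite{CRW} and Arkin, Khuller, and Mitchell~\cite{AKM} asked how to enclose a set $S$ of $n$ points in the plane with at most $k$ closed curves that are as short as possible in total. Equivalently, $S$ is to be split into at most $k$ clusters whose convex hulls have the smallest sum of perimeters. This is the \emph{$k$-cluster fencing problem}.

The early algorithms take $n^{O(k)}$ time, and Arkin et al.\ expected the problem to be NP-hard. Abrahamsen et al.~\cite{FF} then found a dynamic program with running time $O(n^{27})$. They also gave a near-linear algorithm for the variant in which the number of curves is free but each curve has an opening cost. To our knowledge, the exponent $27$ has not been lowered since.

\subsection{Our Results}

We solve the $k$-cluster fencing problem in time $O(n^{3+\eta}(n+k^2))$ for any fixed $\eta>0$ (Theorem~\ref{thm:main}). This is $O(n^{5+\eta})$ in general and $O(n^{4+\eta})$ for $k\le\sqrt n$. The algorithm is randomized. Its output is always feasible, and it is optimal with high probability.

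The term $k^2$ is the cost of one $(\min,+)$-convolution of two real sequences, so any truly subquadratic routine for that task brings the exponent below $5$. Conversely, we reduce $(\min,+)$-convolution to fencing (Theorem~\ref{thm:conv}). We do not determine the optimal exponent, and we do not know how to derandomize the algorithm.

As in~\cite{FF}, lengths can be added and compared in constant time. We work on a real RAM that can also draw random numbers and locate a point in a dyadic grid.

\subsection{Our Techniques}

\paragraph{Avoiding the clusters.}
A subproblem in~\cite{FF} is a box together with up to eight edges that cross its boundary. We instead cut along random lines, which are cheap to enumerate, and avoid clusters whenever we can. By the Crofton formula, the lines that hit two optimal clusters have no more measure than the lines that hit none. It follows that a group of clusters can be split by a random line or a random V-shaped curve, unless it contains a large fat cluster or forms a thin, almost gapless wall.

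\paragraph{One point per crossing.}
A cut through a wall may have to cross a cluster. We then remove the cluster together with a small \emph{private region}, and each side of the cut remembers this region by a single input point. Inside a private region we build the fence by joining chains of edges, and a chain is remembered by its two endpoints. Every step of the dynamic program is then determined by three input points and $n^{O(\eta)}$ further options.

\paragraph{Curves through many scales.}
The boundaries of these regions must approach vertices of a cluster while avoiding smaller clusters at all scales. We use random staircases for this. An exchange argument that trades clusters between scales shows that a suitably biased staircase succeeds with probability $n^{-O(\eta)}$, however many scales there are.

\subsection{Related Work}

For $k=2$, Abrahamsen, de Berg, Buchin, Mehr, and Mehrabi~\cite{two} achieve $O(n\log^2 n)$ time, which our bound does not improve. For minimizing the sum of radii, Gibson et al.~\cite{radii} gave a polynomial algorithm, and da Fonseca and Gerard~\cite{FG} use separating lines to handle few clusters. Building a convex polygon from triangles while counting points goes back to Eppstein et al.~\cite{EORW}; see~\cite{HHH} for recent work on the perimeter version.

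Part~(a) of our Lemma~\ref{lem:basic} extends the bound of~\cite{FF} on the length of the optimal fences inside a box. Comparing perimeters through line measure is classical, both for non-separable families~\cite{GG} and for opaque sets, where Kawamura et al.~\cite{KMOP} exploit lines that are blocked twice. Lemma~\ref{lem:double} is the small-side counting familiar from semi-separated pair decompositions~\cite{Var}.

The conjecture that $(\min,+)$-convolution needs essentially quadratic time~\cite{CMWW} was recently refuted by Alman and Vassilevska Williams~\cite{AV}; see also~\cite{CIMY}. Our bounds do not rely on these algorithms.

\section{The $k$-Cluster Fencing Problem}

\subsection{Preliminaries}

Merging two clusters with intersecting hulls does not increase the cost. For the analysis, we therefore fix an optimal clustering with disjoint hulls, and from now on a \emph{cluster} is one of these hulls. No cover of $S$ by at most $k$ convex sets is cheaper. We write $\per(K)$ for the perimeter of $K$, which for a segment is twice its length.

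Lines are measured by $d\theta\,dt$, where $\theta\in[0,\pi)$ is the direction and $t$ the offset. By the Cauchy--Crofton formula, the lines meeting a compact convex set $K$ have measure $\per(K)$. The lines that miss $K$ but pass within distance $t$ of it have measure $2\pi t$. Those that cut off a cap of depth at most $t$ have measure at most $2\pi t$. If $K'\subseteq K$ is convex and some point of $K$ is at distance $h$ from $K'$, then comparing support functions gives
\begin{equation}\label{eq:gain}
\per(K)-\per(K')=\Omega(h^2/\diam K).
\end{equation}
A convex set of width $t$ contains a disk of radius $t/3$ and lies within distance $t$ of the line through its diameter. Its area is at most its perimeter times its inradius.

We fix constants $1\gg\gamma\gg w\gg\eps\gg\psi>0$. Each is sufficiently small in terms of the preceding ones, and $\psi$ also in terms of $\eta$. Put $\chi=\psi^8$. In geometric estimates, $O,\Omega,\Theta$ hide absolute constants, while $O_*,\Omega_*,\Theta_*$ may also depend on these parameters. The \emph{level} of a length $L$ is $\lfloor\log_2L\rfloor$, and the level of a dyadic square is that of its side.

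\subsection{Structural Properties}

\begin{lemma}\label{lem:basic}
Merging all clusters that meet a compact convex set $K$ raises the cost by at most $\per(K)$. Moreover, let $\mathcal A$ be a family of compact convex subsets of $K$, taken from distinct clusters, and let $f$ be the measure of the lines that meet $K$ but no member of $\mathcal A$.
\begin{enumerate}
\item[(a)] $\per(K)-f\le\sum_{A\in\mathcal A}\per(A)\le\per(K)$.
\item[(b)] The lines meeting two or more members have measure at most $f$.
\item[(c)] If $A,Z\in\mathcal A$ and every point of $A$ sees $Z$ under an angle of at least $\alpha$, then the lines meeting both have measure $\Omega(\alpha^2)\per(A)$, and $\per(A)=O(\dist(A,Z)/\alpha^2)$.
\item[(d)] Suppose that $K$ contains a segment $pq$ of a cluster $C$, lies within distance $h$ of $pq$, and lies in the rhombus with diagonal $pq$ whose sides have slope $\pm\sigma$ relative to $pq$. Then $\sum_{A\ne C}\per(A\cap K)\le2\sigma h$, where $A$ ranges over clusters.
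\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the clusters meeting $K$. The set $K\cup\bigcup_iC_i$ is connected, so a line that meets its hull either meets $K$, or meets some $C_i$ without meeting $C_i\cap K$. Hence
\[
\per\Bigl(\conv\bigcup_iC_i\Bigr)\le\per(K)+\sum_i\bigl(\per(C_i)-\per(C_i\cap K)\bigr).
\]
This proves the first statement. By optimality the left side is at least $\sum_i\per(C_i)$, which gives the upper bound in~(a). The number of members met by a line integrates to $\sum_A\per(A)$, and it is positive on a set of measure $\per(K)-f$. This gives the lower bound in~(a), and also~(b).

For~(c), parametrize lines by a point of $\partial A$ and the angle $\vartheta$ with the tangent there. The density is $|\sin\vartheta|$, and its integral over any interval of length $\alpha$ is $\Omega(\alpha^2)$. For the second claim, apply~(b) to $\{A,Z\}$ and $\conv(A\cup Z)$. A line that meets this hull but neither set must meet a shortest segment between them.

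For~(d), the boundary of $K$ consists of two graphs over $pq$, each with slope at most $\sigma$ and total variation at most $2h$. Thus $\per(K)\le2|pq|+2\sigma h$. Now use~(a) and $\per(C\cap K)\ge2|pq|$.
\end{proof}

Call $j$ a \emph{doubling level} of $p\in S$ if the disk of radius $2^{j+3}$ around $p$ contains at least twice as many input points as the disk of radius $2^{j-3}$.

\begin{lemma}\label{lem:double}
Each input point has $O(\log n)$ doubling levels. For distinct $p,q\in S$, the level of $|pq|$ is a doubling level of $p$ or of $q$.
\end{lemma}

\begin{proof}
A count between $1$ and $n$ can double only $\log_2n$ times. For the second claim, the two small disks are disjoint and lie in both large disks. Take the point whose small disk contains fewer input points.
\end{proof}

\subsection{Subproblems}

There are two kinds of subproblems, each given with a set $Y\subseteq S$.
\begin{itemize}
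\item A solution of $F(Y)$ is a family of convex sets covering $Y$.
\item A solution of $T(p,q,Y)$, where $p,q\in Y$, is a polygonal path from $p$ to $q$ and a family of convex sets that cover $Y$ together with the hull of the path.
\end{itemize}
The cost is the total perimeter of the sets plus the length of the path. For each subproblem and each $j\le k$, we store the best solution found with at most $j$ sets. Solutions are built by five rules.
\begin{enumerate}
\item[(R1)] Solve $F(\emptyset)$ with no set and $F(\{p\})$ with one. If $Y\subseteq pq$, solve $T(p,q,Y)$ by the path $pq$.
\item[(R2)] Solve $F(Y)$ from $F(Y_1)$ and $F(Y_2)$, where $Y=Y_1\cup Y_2$.
\item[(R3)] Solve $T(p,q,Y)$ from $T(p,q,Y_1)$ and $F(Y_2)$, where $Y=Y_1\cup Y_2$.
\item[(R4)] Solve $T(p,q,Y)$ from $T(p,r,Y_1)$ and $T(r,q,Y_2)$ by joining the paths, where $Y\setminus(Y_1\cup Y_2)$ lies in the triangle $prq$.
\item[(R5)] Solve $F(Y)$ from $T(p,q,Y_1)$ and $T(q,p,Y_2)$, where $Y=Y_1\cup Y_2$. The hull of the two paths becomes one more set.
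\end{enumerate}
We require $Y_1,Y_2\subseteq Y$, with strict inclusions in (R2)--(R4). A closed path is at least as long as the perimeter of its hull, so every rule yields a valid solution costing at most the sum of its parts.

We will decompose $F(S)$ by these rules so that every edge of every cluster is paid for once and every cluster is counted once. A step that would reproduce its own subproblem is simply skipped. The difficulty is to do this with few possible rules.

\subsection{Random Lines, Legs, and Roofs}

Let $\Dir$ be a set of equally spaced directions, about $\psi/100$ apart and closed under rotation by $\pi/2$. Every dyadic square of level $j$ has $O_*(1)$ independent batches of $N=\Theta_*(\log n)$ random lines, called \emph{sampled lines of level $j$}. Each is drawn among the lines passing within $O_*(2^j)$ of the square. With probability $1/2$ it is drawn according to line measure, and otherwise it has a uniform direction from $\Dir$ and a uniform offset.

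Suppose that, near a set of diameter $L$, we specify a set of lines of measure $\Omega_*(L)$. Then a fresh batch at the level of $L$ contains one of them with high probability. The same holds for a set of pairs of lines of measure $\Omega_*(L^2)$, and for a set of offsets of measure $\Omega_*(L)$ in a fixed direction of $\Dir$. We make only polynomially many such choices, and assume that all succeed. A \emph{sampled square} is a nearly square rectangle bounded by four sampled lines.

\paragraph{Legs.}
A \emph{leg} is a staircase that leaves a point $p\in S$ in a direction $\omega\in\Dir$. For each level $j$, put $d=2^j$ and round $p$ to a corner of the dyadic square of side about $\psi d/100$ that contains it. In coordinates with this origin and with $x$-axis $\omega$, define the boxes
\[
B_j=[d,3d]\times[-\psi d,\psi d],\qquad B_j^+=[d/2,4d]\times[-2\psi d,2\psi d].
\]
A \emph{cross} consists of the two axis-parallel segments across $B_j$ through a point $(x_j,y_j)\in[1.1d,1.4d]\times[-\psi d,\psi d]$. Given one cross per level, the leg runs at height $y_j$ from $x_j$ to $x_{j+1}$ and there moves vertically to $y_{j+1}$. It is contained in its crosses and stays within angle $2\psi$ of $\omega$.

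Crosses are drawn as follows. Consider the covers of $S\cap B_j^+$ by dyadic squares and single points with total perimeter at most $\kappa\psi^2d$, where $\kappa$ is a large absolute constant. Take one with the fewest sets. A value of $y$ is \emph{suspicious} if it lies in an interval $I$ such that the sets of the cover whose $y$-projections meet $I$ have total perimeter more than $|I|$. Suspicious values of $x$ are defined in the same way.

The suspicious values have measure $O(\psi^2d)$. Indeed, either one of these sets has perimeter at least $|I|$, so that the value is within that perimeter of its projection, or all the projections lie in the threefold enlargement of $I$, and Vitali's covering lemma applies. Thus at least half of the values of $x_j$ and of $y_j$ are not suspicious. We draw $N$ crosses for the box uniformly from those values, and count their lines as sampled lines of level $j$.

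A \emph{seed} selects one of the $N$ crosses in every box, uniformly and independently. A start, a direction, and a seed determine a leg. If two legs have the same direction and seed and start in a common dyadic square of side $t$, they coincide beyond distance $O_*(t)$. We draw $n^{\eta_0}$ seeds, where $\eta_0=\Theta(\psi\log(1/\psi))$.

\begin{lemma}\label{lem:leg}
Let $pq$ be a segment in a cluster $C$, with $p\in S$. Let $\omega\in\Dir$ make an angle of at most $40\psi$ with $pq$, and suppose that the cone of half-angle $5\psi$ around $\omega$ at $p$ meets $C$ only in $p$. With high probability, some seed gives a leg that meets no other cluster up to distance $(1-\gamma/2)|pq|$ from $p$.
\end{lemma}

\begin{proof}
Call a cross \emph{bad} if it meets another cluster within that distance of $p$, and let $h_j$ be the probability that a cross of level $j$ is bad. Only levels with $d\le|pq|$ matter. For the $O(1)$ levels with $d\ge|pq|/100$, Lemma~\ref{lem:basic}(d) gives $h_j=O(\psi/\gamma)$.

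For a lower level, let $n_j$ be the number of clusters meeting $B_j^+$. Apply Lemma~\ref{lem:basic}(d) to the hull of $pq$ and a somewhat larger box. It shows that these clusters lie in the larger box and have total perimeter $O(\psi^2d)$. Hence $h_j=O(\psi)$, and each of them meets $O(1)$ of the boxes $B_i^+$. Each fits in four dyadic squares of comparable size, so the cover has at most $4n_j$ sets.

We need a second bound on $h_j$. Suppose that $n_j>0$ and that, for some $g\ge5$ and a large absolute constant $c_1$,
\begin{equation}\label{eq:many}
\sum_{i\le j-g}n_i\ge c_1n_j.
\end{equation}
Let $\G$ consist of the clusters meeting $B_j$ whose $y$-projection $I$ has positive length and contains a value that is not suspicious. The sets of the cover that meet such a cluster have total perimeter at most $|I|$, which is at most half of its perimeter.

Replace $\G$ by these sets, and merge all clusters that meet the boxes $B_i^+$ with $i\le j-g$. The replacement adds at most $4n_j$ sets and saves half of the total perimeter of $\G$. The merge removes at least $4n_j$ sets and costs $O(2^{j-g})$. By optimality, $\G$ has total perimeter $O(2^{j-g})$. The same argument applies to $x$, so $h_j=O(2^{-g}/\psi)$.

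For a given $g$, condition~\eqref{eq:many} fails for only $O(g\log n)$ levels with $n_j>0$. This is because each failure multiplies the partial sums of the $n_i$ by $1+1/c_1$ within $g$ levels. Use $h_j=O(\psi)$ where \eqref{eq:many} fails for $g_0=\lceil2\log_2(1/\psi)\rceil$. Elsewhere use the second bound with the largest valid $g$. Then
\[
\sum_jh_j=O(1)+O(\psi g_0\log n)+\sum_{g\ge g_0}O\bigl(2^{-g}\psi^{-1}g\log n\bigr)=O\bigl(\psi\log(1/\psi)\log n\bigr).
\]
By Chernoff bounds, with high probability the fractions $b_j$ of bad crosses among those drawn are at most $1/2$, and their sum obeys the same bound. A random seed then avoids all bad crosses with probability $\prod_j(1-b_j)\ge4^{-\sum_jb_j}\ge n^{-\eta_0/2}$.
\end{proof}

\paragraph{Roofs.}
The next lemma shrinks a square around a cluster without cutting anything else.

\begin{lemma}\label{lem:roof}
Let $P_0$ be a sampled square of side $\Theta(L)$ that meets a cluster $C$, and let $Z=C\cap P_0$. Let $\mathcal A$ be a family of compact convex subsets of $P_0$ from distinct other clusters, all of whose points see $Z$ under an angle $\Omega(\psi^3)$. Then $O_*(1)$ sampled lines, each at distance $\Omega_*(L)$ from $Z$, cut from $P_0$ a convex polygon $P\supseteq Z$, called a \emph{roof}, with the following properties:
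\begin{itemize}
\item its new sides meet no member of $\mathcal A$;
\item it lies within distance $\chi L$ of $Z$;
\item the members inside it have total perimeter at most $\chi L$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $P=P_0$ and put $E=\per(P)-\per(Z)$. This is the measure of the lines that meet $P$ and miss $Z$. By Lemma~\ref{lem:basic}(a), the members inside $P$ have total perimeter at most $E$. By~(c), they block at most a $1-\Omega(\psi^6)$ fraction of these lines.

Suppose that $E\ge\chi^3L$. Then lines of measure $\Omega_*(L)$ miss all those members, stay $\Omega_*(L)$ away from $Z$, and cut off a cap of depth $\Omega_*(L)$. Cut $P$ along a sampled one. By~\eqref{eq:gain}, this lowers $E$ by $\Omega_*(L)$. After $O_*(1)$ cuts we have $E<\chi^3L$, and \eqref{eq:gain} bounds the distance from $Z$.
\end{proof}

\subsection{Private Regions}

Let $C$ be a cluster with a fixed diameter $ab$ of length $D>0$. It is \emph{thick} if its width is at least $\psi^3D$, and \emph{thin} otherwise. We associate with it two \emph{hoods} $H_a,H_b$, each with a \emph{scale} $\rho$ and an \emph{anchor}. These are chosen for all clusters in advance, from batches of their own.

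\paragraph{Thick clusters.}
Apply Lemma~\ref{lem:roof} with $L=D$ to a square containing $C$ well in its interior, and to the parts of all other clusters in that square. The roof is both hoods, and it is also the \emph{private region} $U(C)$. The scale is $\rho=D$. The anchor is a point of $\{a,b\}$ for which $D$ has a doubling level.

\paragraph{Thin clusters.}
Let $ab$ be horizontal, with $a$ on the left. The edges of absolute slope at most $\psi$ form two \emph{flat arcs}, an upper one from $a_1$ to $b_1$ and a lower one from $a_2$ to $b_2$. The remaining edges form two \emph{tip arcs}, through $a$ and through $b$. We describe the construction at $a$.

Let $\psi\rho$ be the difference in height between $a_1$ and $a_2$. Then $\rho\le2\psi^2D$, the tip arc lies within $2\rho$ of $a$, and $|a_1a_2|=\Theta_*(\rho)$. One of the triangles $aa_ib$ contains a disk of radius $\Omega(\psi\rho)$ within $3\rho$ of $a$.

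By Lemma~\ref{lem:leg}, applied to $a_1b_1$ and $a_2b_2$, take a leg from $a_1$ at angle about $30\psi$ and one from $a_2$ at angle about $-30\psi$. Together with $a_1a_2$ they bound an unbounded \emph{wedge} that contains both flat arcs. If $\rho=0$, this wedge is the hood $H_a$, and its anchor is $a$.

If $\rho>0$, apply Lemma~\ref{lem:roof} with $L=\rho$ to a square extending about $100\rho$ around $a$, and to the parts of all other clusters in it. The hood $H_a$ is the union of the wedge and this roof. Where the roof reaches the boundary of the square, it is within $\chi\rho$ of $C$ and hence inside the wedge. The anchor is a point of $\{a_1,a_2\}$ for which $|a_1a_2|$ has a doubling level.

The roof contains the $\Omega_*(\rho)$-neighbourhoods of $a_1$ and $a_2$. So the hood is unchanged if we restart its legs, with the same seeds, from any input points in the same dyadic squares of a suitable side $\Theta_*(\rho)$. This is why one anchor suffices.

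A line $\ell$ is \emph{admissible} for $C$ if it crosses $ab$ at an angle of at least $\gamma$ and at distance at least $\gamma D$ from $a$ and $b$. For such a line, the private region $U(C)$ consists of the part of $H_a$ on $a$'s side of $\ell$ and the part of $H_b$ on $b$'s side. The legs leave these sides within the range covered by Lemma~\ref{lem:leg}. Hence $C\subseteq U(C)$, and every other cluster that misses $\ell$ is inside or outside $U(C)$.

\begin{lemma}\label{lem:near}
Let $x\in U(C)$, and let $x$ be on $a$'s side of $\ell$ if $C$ is thin. There is a radius $r_C(x)$ with $\dist(x,C)\le r_C(x)=O(\psi D)$ such that every other cluster within distance $r_C(x)$ of $x$ has diameter $O(\psi(\rho+|xa|))$.
\end{lemma}

\begin{proof}
For $x\in C$ take radius $0$. If $x$ is in the roof, take $\chi\rho$. Consider a cluster that close to $x$, and its part within distance $\rho$ of $x$. This part sees $C$ under an angle $\Omega(\psi^3)$. By Lemma~\ref{lem:basic}(c), its perimeter is $O(\chi\rho/\psi^6)=O(\psi^2\rho)$, so it is the whole cluster.

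Otherwise $x$ lies between a flat arc and a leg, at some distance $t\le|xa|+2\rho$ from the start of the leg. Take $r=100\psi t$. By Lemma~\ref{lem:basic}(d), the parts of other clusters within $2r$ of $x$ have total perimeter $O(\psi^2t/\gamma)<r$. So a cluster within $r$ of $x$ has diameter less than $r$.
\end{proof}

\subsection{Describing the Subproblems}\label{sec:describe}

Fix a representative input point in each dyadic square that contains input points. Let $X$ be a set of at most three input points. Let $X^+$ consist of $X$ and the representatives of the squares that lie within $O_*(2^j)$ of some $p\in X$ and have a level $j$ within $O_*(1)$ of a doubling level of $p$. The \emph{basic sets} of $X$ are the following.
\begin{itemize}
\item Halfplanes bounded by a sampled line of level $j$ whose square or box is within $O_*(2^j)$ of some $p\in X$. Here $j$ must be within $O_*(\log n)$ of a doubling level of $p$, or of the level of $|pq|$ for some $q\in X$.
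\item Open and closed halfplanes bounded by a line through two points of $X^+$, or by a line through one such point with a direction in $\Dir$.
\item The two sides of a leg starting in $X^+$, that is, the points ahead of its start that are above or below the staircase.
\end{itemize}
Let $\Y(X)$ be the family of all sets $S\cap R$, where $R$ is given by a Boolean formula of size $O_*(\sqrt{\log n})$ in basic sets and involves at most eight legs. Apart from the choice of seeds there are polylogarithmically many basic sets, so
\begin{equation}\label{eq:count}
|\Y(X)|\le n^{8\eta_0+o(1)}.
\end{equation}
A rule is \emph{available} if, for some $X$, its sets belong to $\Y(X)$ and the endpoints of its paths belong to $X$.

Our regions are bounded by $O_*(1)$ segments and by legs that may be cut off by lines. Such a region is a Boolean combination of $O_*(1)$ basic sets. To see this, straighten each leg to a side of a narrow cone containing it. This gives a union of faces in an arrangement of $O_*(1)$ lines. The region differs from that union only inside the cones, where the legs and the lines cutting them off decide membership. In particular, a hood is such a combination for every $X$ that contains its anchor.

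\paragraph{Regular constraints.}
Each node of our decomposition has a \emph{size} $L$, which never increases along a path from the root. Its set $Y$ consists of the input points that satisfy a list of constraints. A constraint is \emph{regular} if it is a Boolean combination of $O_*(1)$ halfplanes bounded by sampled lines. Regular constraints are inherited by all descendants, and a node has only $O(1)$ other constraints.

We often \emph{convert} a constraint into a regular one. At distances between $\Omega_*(L)$ and $O_*(L)$ from its start, a leg consists of $O_*(1)$ segments on sampled lines of level $\log_2L+O_*(1)$. Suppose that, in the region under consideration, the boundary of a constraint consists of such segments and of parts of $O_*(1)$ further sampled lines. There the constraint is a union of faces of the arrangement of these lines, so a regular constraint can replace it. We add a sampled square around the node as a regular constraint whenever this is needed to confine the region.

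In Section~\ref{sec:alg} we check the following property.
\begin{quote}
$(\star)$ On a path to a node of size $L$, only $O_*(1)$ regular constraints use a line of any given level $j$. Each line used has level $j\ge\log_2L-O_*(1)$, and its square or box is within $O_*(2^j)$ of the node.
\end{quote}
We say that $X$ \emph{fixes the scale} of a node if it contains a point $p$ within $O(L)$ of the node such that $\log_2L$ is within $O_*(1)$ of a doubling level of $p$, or of the level of $|pq|$ for some $q\in X$.

\begin{lemma}\label{lem:describe}
With high probability, the following holds at every node whose scale is fixed by a set $X$. Consider a subset of the node's set that is cut out of $S$ by the node's regular constraints and one more formula of size $O_*(1)$. Suppose that this formula uses only basic sets of $X$, with at most eight legs, and lines sampled for the node or its ancestors. Then the subset belongs to $\Y(X)$.
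\end{lemma}

\begin{proof}
Let $i$ be the level of $L$, and enclose the node in a sampled square of side $O(L)$. A line that misses the square can be replaced by a constant. A regular constraint all of whose lines miss the square can be dropped.

Fix an input point and a level $j>i$. The probability that some line of level $j$ from a nearby square or box passes within $O(L)$ of the point is $O_*(2^{i-j}\log n)$. These events are independent for different $j$. So with high probability they occur for only $O_*(\sqrt{\log n})$ levels above $i+\sqrt{\log n}$, and for none above $i+O_*(\log n)$. A union bound covers all input points and the $O_*(n^2)$ relevant values of $i$.

By $(\star)$, only $O_*(\sqrt{\log n})$ constraints remain, and all their remaining lines bound basic sets of $X$.
\end{proof}

\subsection{Splitting Pieces}

A \emph{piece} is a subproblem $F(Y)$, where $Y$ is the set of input points of a family $\G$ of clusters, together with at most two \emph{marks}. A mark records a cluster $A\notin\G$ whose private region was removed earlier. It consists of a hood of $A$, a segment in $A$ from an \emph{apex} to a \emph{foot}, and a line through the foot. For a thin cluster, the apex is the endpoint of the diameter to which the hood belongs. For a thick cluster, the segment is a single point.

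The \emph{members} of the piece are the clusters of $\G$ and the segments of the marks. Let $K$ be their hull. The size of the piece is $L=\diam K$. Let $\nu$ be the measure given by length along the boundaries and fixed diameters of the clusters of $\G$, and along the segments of the marks. We maintain four invariants.
\begin{enumerate}
\item[(I1)] $Y$ consists of the input points that satisfy the regular constraints and lie outside the hoods of the marks. Each of these hoods has scale $\rho\le\eps^2L$.
\item[(I2)] All members lie on one side of the line of each mark. For all $t>0$, the $t$-neighbourhood of this line has $\nu$-measure at most $t/\gamma$.
\item[(I3)] If there are two marks, their feet are at least $L/10$ apart.
\item[(I4)] The cluster of a mark is not contained in the $\eps\diam(C)$-neighbourhood of any $C\in\G$.
\end{enumerate}
The root $F(S)$ is a piece without marks.

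A mark can be \emph{retired}, by converting its constraint, in two situations. The first is on the far side of a cut that stays $\eps L$ away from the apex, since there the hood is bounded only by legs far from their starts. The second is when $\rho>\eps^2L$. Within $O(\rho/\eps^2)$ of the apex, the hood is bounded by $O_*(1)$ sampled lines of level $\log_2\rho+O_*(1)$. We retire marks whenever possible.

\begin{lemma}\label{lem:apart}
If $C\in\G$ has diameter $D\ge\eps L$, then the constraints of the marks can be dropped on $U(C)$.
\end{lemma}

\begin{proof}
The regular constraints include the side of the line at which the private region $U(A)$ of a mark was removed. So it suffices to show that no point $x\in U(C)$ lies in the part of $U(A)$ on that side. Suppose that one does, and apply Lemma~\ref{lem:near} to both clusters.

If $r_A(x)\le r_C(x)$, then $A$ is within $r_C(x)$ of $x$. Thus $A$ lies in the $O(\psi D)$-neighbourhood of $C$, contrary to~(I4). Otherwise $C$ is within $r_A(x)$ of $x$. Then $D=O(\psi L)<\eps L$, again a contradiction.
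\end{proof}

\begin{lemma}\label{lem:piece}
A piece with $|Y|\ge2$ can be split, by at most two available rules \textup{(R2)}, into pieces and at most one set $Y\cap U(C)$ with $C\in\G$. The latter is defined by $U(C)$ and regular constraints alone. In each resulting piece, the sum of $\per(K)$ and the perimeters of the members is smaller by $\Omega_*(L)$.
\end{lemma}

\begin{proof}
Every cut along lines below stays $\eps L$ away from the apexes. Suppose that $Y$ and the apexes together have diameter less than $\eps L$. Then such a cut leaves them all on one side and can only shorten the segments of marks. In that event we use any suitable cut, without sampling, and add neither a constraint nor a rule.

Otherwise, the anchors of the marks and one point $s\in Y$ fix the scale. If $\diam Y\ge\eps L/10$, choose $s$ by Lemma~\ref{lem:double}. If not, any $s\in Y$ will do. By Lemma~\ref{lem:describe}, these three points make the rules available, except in the last subcase, which we discuss separately.

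Let $f$ be the measure of the lines that meet $K$ but no member. We use the first case that applies.

\medskip\noindent\emph{Case 1: some $C\in\G$ has inradius at least $\eps L$.}
Then $C$ is thick. Split $Y$ into $Y\cap U(C)$ and the rest, using Lemma~\ref{lem:apart}. The rest keeps the marks and loses a member of perimeter at least $\eps L$.

\medskip\noindent\emph{Case 2: $f\ge100\eps L$.}
Discard the lines that pass within $\eps L$ of an apex or cut off a cap of depth at most $\eps L$. Lines of measure $\Omega(\eps L)$ remain, and we cut along a sampled one. Progress follows from~\eqref{eq:gain}.

\medskip
From now on, by Lemma~\ref{lem:basic}, the members have total perimeter at least $(2-100\eps)L$. Call a line \emph{bad} if it meets two members or passes within $\eps L$ of an apex. By the same lemma, the bad lines have measure $O(\eps L)$.

\medskip\noindent\emph{Case 3: $K$ has width at least $wL$.}
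Take a disk of radius $wL/3$ in $K$, and consider the points $x$ of the concentric disk of half that radius. As Case~1 does not apply, the members cover area $O(\eps L^2)$. Integrating over $x$, the directions of bad lines through $x$ have average measure $O(\eps/w^2)$. So for at least half of these points, $x$ is in no member and the bad directions have measure $O(\eps/w^2)$.

Fix such an $x$. Call a ray from $x$ \emph{good} if its line is not bad and the ray meets no member. Of the two rays on a line that is not bad, at least one is good. Divide the circle into an even number of equal arcs of length $\tau\approx w/200$. In each arc, either a third of the directions are good, or a third of the opposite directions are good. The arc opposite to one of the first type is of the second type, and conversely, so both types occur. Hence there are two equal or adjacent arcs, one of each type.

This gives a set of measure $\Omega(\tau^2)$ of pairs of good rays that are opposite up to an angle between $\tau/100$ and $2\tau$. The measure on pairs of lines is $|\sin(\theta_1-\theta_2)|\,dx\,d\theta_1\,d\theta_2$, where $x$ is their intersection. So the corresponding pairs of lines have measure $\Omega_*(L^2)$.

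We cut along the two rays of a sampled pair. Within $K$, each side is within $wL/50$ of a halfplane whose boundary passes through $x$. It therefore misses a cap of depth $\Omega(wL)$, and \eqref{eq:gain} applies.

\medskip\noindent\emph{Case 4: $K$ has width less than $wL$.}
Place the diameter of $K$ on the interval $[0,L]$ of the $x$-axis.

We claim that the abscissa of every foot is within $\gamma L$ of an end of this interval. Suppose not. The distance to the line of the mark is a nonnegative affine function on $K$, and it vanishes at the foot. It is then $O(wL/\gamma)$ at both ends of the diameter, and hence on all of $K$. By~(I2), $\nu(K)=O(wL/\gamma^2)$, whereas $\nu(K)\ge L/2$. This proves the claim. By~(I3), two feet are near opposite ends.

Call a line $\ell$ \emph{typical} if it is not bad and satisfies the following:
\begin{itemize}
\item for all $t>0$, its $t$-neighbourhood has $\nu$-measure at most $t/\gamma$;
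\item it misses the $\eps\diam(C)$-neighbourhood of each $C\in\G$ that it does not meet;
\item it is admissible for any thin cluster of $\G$ that it meets.
\end{itemize}
The total $\nu$-measure is $O(L)$. By the Hardy--Littlewood maximal inequality in each direction, the first condition excludes lines of measure $O(\gamma L)$. The other two exclude measure $O(\gamma)\diam(C)$ for each $C$. So all lines meeting $K$ are typical, except for a set of measure $O(\gamma L)$.

\emph{Suppose that the segment of some mark has length at least $L/4$.} Cut along a sampled typical line that crosses the middle third of this segment at an angle of at least $\pi/4$. It meets no other member. On the side of the apex, keep the mark, with the shortened segment and the new line. The other mark, if any, is on this side too. On the other side, both marks are retired. The two feet are still within $O(\gamma L)$ of the two ends of their piece, which has length $\Omega(L)$, so (I3) holds. Both pieces are shorter than $K$ by $\Omega(L)$.

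\emph{Suppose that all segments of marks are shorter than $L/4$.} The clusters of $\G$ then have total perimeter $\Omega(L)$, so $\diam Y=\Omega(L)$. Take a sampled typical line $\ell$ that crosses $[0.45L,0.55L]$ at an angle of at least $\pi/4$. If it meets no member, cut along it.

Otherwise $\ell$ meets exactly one member, a cluster $C\in\G$. Split $Y$ into $Y\cap U(C)$, a left piece, and a right piece. Each piece keeps the old mark on its side and retires the other. It also receives a new mark with the line $\ell$ and the hood of $C$ on its side. For thin $C$, the new segment is the part of the diameter on that side. For thick $C$, it is a point of $C\cap\ell$.

Typicality gives (I2) and~(I4) for the new marks, and $\nu$ only decreases. Both pieces have size at most $0.6L$, and two feet in the same piece are at least $0.4L$ apart. On $U(C)$ the old marks are dropped by Lemma~\ref{lem:apart} if $\diam C\ge\eps L$. If $\diam C<\eps L$, they are retired, because $U(C)$ is then at distance $\Omega(L)$ from their apexes.

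It remains to check availability. Let $u_1,u_2$ be the anchors of the left and right old marks, and let $u,v$ be those of the left and right hoods of $C$.
\begin{itemize}
\item The first rule splits off the right piece and uses $\{u_1,u_2,v\}$. Here $|u_1u_2|=\Omega(L)$.
\item The second rule separates the left piece from $Y\cap U(C)$ and uses $\{u_1,u,v\}$. Here $|u_1v|=\Omega(L)$ if $C$ is thin, and $u=v$ if it is thick.
\end{itemize}
If a mark is missing or $u=v$, there is room to add $s$. In all cases at most three points fix the scale and describe the sets.
\end{proof}

\subsection{Splitting Private Regions}

Let $C$ be a cluster with diameter $ab$. Choose a \emph{frame} of four perpendicular directions of $\Dir$, aligned with $ab$ as well as possible. For an edge $e$, take the frame direction closest to its outer normal, breaking ties consistently. The rays from $e$ in this direction sweep the \emph{strip} of $e$. The strips have disjoint interiors and occur around $C$ in the order of the edges. A segment counts as having two edges.

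From each endpoint $r$ of $e$, take a leg at angle about $10\psi$ outside $e$, as given by Lemma~\ref{lem:leg}. Let $\Gamma$ be a ray of the strip that starts at distance at least $\gamma|e|$ from both endpoints. The \emph{spike} at $r$ is the part of the strip between $r$ and $\Gamma$ that lies between $e$ and this leg. It includes its part of $e$, except for $r$ itself.

\paragraph{Pockets.}
A \emph{pocket} is a subproblem $T(p,q,Y)$ for a counterclockwise chain of $\partial C$ from $p$ to $q$. The chain may be a single vertex, but it is never the whole boundary. Subject to the regular constraints, $Y$ consists of the input points in the hull of the chain and in the exterior region between two \emph{gates}. The gate at $p$ is of one of three kinds, and the gate at $q$ is symmetric.
\begin{itemize}
\item Normally it is a ray $\Gamma$ on the edge preceding $p$, and the spike at $p$ is left out of the pocket.
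\item At the end of a tip arc, it is the leg of the hood starting at $p$.
\item At the end of a flat arc, it is the vertical ray of the frame from $p$. In addition, points on $p$'s side of the line $\ell$ defining $U(C)$ must lie between $C$ and the leg of the hood at $p$.
\end{itemize}
In each case the region is bounded by $pq$, by legs starting at $p$ and $q$, and by sampled lines. So it can be described from $p$ and $q$ alone. In particular, the edge preceding $p$ is not needed, because the spike hides it.

Every other cluster will be inside or outside the pocket, and those inside are its \emph{satellites}. The size $L$ of the pocket is the diameter of the chain together with the satellites. Let $\lambda$ be the length of the chain.

Chains will be contained in a flat arc or a tip arc of a thin cluster, or else they will omit length at least $D/3$ of the boundary of a thick cluster. Two facts follow.

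First, $|pq|=\Omega_*(\lambda)$. A flat arc is monotone in $x$ with small slopes, and a tip arc is monotone in $y$ with absolute slopes above $\psi$. For a thick cluster, radial projection from the centre of an inscribed disk is bi-Lipschitz with distortion $O_*(1)$.

Second, let $P_0$ be a square extending about $100L$ around $p$. Every point of a satellite sees $C\cap P_0$ under an angle $\Omega(\psi^3)$. For a thick cluster or a tip arc, shrink the disk that $C$ is known to contain towards $p$. For a flat arc, the height of the point above the arc is $O(L)$, and it is also $O(\psi/\gamma)$ times its distance from either end of the arc. The angle is then $\Omega(1)$.

\begin{lemma}\label{lem:pocket}
A pocket other than a single vertex without satellites can be split, by $O(1)$ available rules, into pockets, subproblems solved by \textup{(R1)}, and subproblems $F(\cdot)$ consisting of satellites. In each resulting pocket, $L+\lambda$ is smaller by $\Omega(L)$. Each subproblem $F(\cdot)$ is a piece without marks, or is reduced to such pieces by Case~2 of Lemma~\ref{lem:piece}.
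\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:roof} to a sampled square $P_0$ as above and to the satellites. Those inside the roof $P$ have total perimeter at most $\chi L$. If $\lambda\le L/100$, intersect $P$ further with a sampled square whose sides are between $L/20$ and $L/10$ from $p$ and avoid these satellites.

Split off $F(Y\setminus P)$ by~(R3). This rule uses $p$, $q$, and a point that fixes the scale by Lemma~\ref{lem:double}. The segment $pq$ lies in $P$, and the exterior of $P$ is at distance $\Omega_*(L)$ from $p$ and $q$. So the constraint of the pocket can be converted there, and $F(Y\setminus P)$ is a piece without marks. If $\lambda\le L/100$, the remaining pocket has size at most $0.3L$, and we are done.

Otherwise, consider the rays $\Gamma$ of the strips that start in the middle third of the chain, at distance at least $\gamma|e|$ from the ends of their edge $e$. Their offsets have measure $\Omega(L)$, of which the remaining satellites block $O(\chi L)$. Take a sampled ray that misses these satellites, and let $e=rr'$ be its edge.

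The ray and its two spikes lie in the strip of $e$, so they cross neither gate. They divide the region of the pocket into four parts:
\begin{itemize}
\item a pocket from $p$ to $r$;
\item a pocket from $r'$ to $q$;
\item the union of $e$ and the two spikes, whose points of $Y$ form a set $Y_e$;
\item the polygon $prr'q\subseteq C$.
\end{itemize}
No satellite is cut, and both new chains have length at most $2\lambda/3$.

Let $Y'$ consist of the points of $Y$ in $Y_e$, in the second pocket, and in the triangle $rr'q$. Its region is bounded by $rq$, the leg at $r$, the ray $\Gamma$, and the gate at $q$. So $Y'$ can be described from $r$ and $q$. By~(R4), split the pocket into the first pocket and $T(r,q,Y')$. Then split the latter into $T(r,r',Y_e)$ and the second pocket. These rules use $\{p,r,q\}$ and $\{r,r',q\}$. Both sets fix the scale, because $|pq|$ and $|rq|$ are $\Omega_*(L)$.

If the gate at $p$ is of the third kind, its additional constraint must not be passed on to $Y'$. On $p$'s side of $\Gamma$, the set $Y'$ has only points of $C$ and of the spike at $r$. These satisfy the constraint, because the spike rises more slowly than the leg of the hood. Beyond $\Gamma$ we are at distance $\Omega(L)$ from $p$, and we convert. The gate at $q$ is handled symmetrically.

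Finally, pay for $e$ by (R1) and split off $F(Y_e\setminus e)$ by~(R3), using $\{r,r'\}$. Treat this subproblem like a piece with two point-like marks at $r$ and $r'$. Their constraints are the two legs, each on its own side of $\Gamma$. There is one more constraint, namely that points lie beyond the line of $e$.

As long as a descendant of size $L'$ is within $10L'$ of $e$, Lemma~\ref{lem:basic}(d) bounds the total perimeter of its members by $O(\psi L'/\gamma)$. So Case~2 of Lemma~\ref{lem:piece} applies, and it needs none of (I2)--(I4). Its rule uses $r$, $r'$, and a point that fixes the scale. Once a descendant is farther from $e$, both marks have been retired, and a sampled square around it replaces the halfplane. It is then a piece without marks.
\end{proof}

\begin{lemma}\label{lem:private}
Let $Y$ be defined by $U(C)$ and regular constraints, as in Lemma~\ref{lem:piece}. Then $F(Y)$ can be split, by $O(1)$ available rules including one rule \textup{(R5)}, into pockets of $C$ and subproblems $T(r,r',Y_e)$ as in the preceding proof. Their chains partition the edges of $C$.
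\end{lemma}

\begin{proof}
Let $C$ be thick. The other clusters in $U(C)$ have total perimeter at most $\chi D$. As in the preceding proof, choose a ray in the middle third of each of the two boundary arcs between $a$ and $b$. Let $u$ and $v$ be the first endpoints of their edges. The chains from $u$ to $v$ and from $v$ to $u$ each have length at least $D/3$, so $|uv|=\Omega_*(D)$. The legs at $u$ and $v$ and the two rays split $Y$ into two sets of the same form as $Y'$ above. Apply~(R5) with $\{u,v\}$, and split each set by~(R4) as we split $Y'$.

Let $C$ be thin. Apart from the quadrilateral $a_1a_2b_2b_1\subseteq C$, the region $U(C)$ consists of four pockets. Two belong to the flat arcs and lie in the wedges. Two belong to the tip arcs and lie in the roofs, outside the wedges.

Let $u\in\{a_1,a_2\}$ and $v\in\{b_1,b_2\}$ be the anchors of the hoods, and apply~(R5) at $u$ and $v$. Each of the two chains consists of a flat arc $a_ib_i$ and at most two tip arcs. Use~(R4) to attach the tip at $a$, with $\{a_1,a_2,b_i\}$, and then the tip at $b$, with $\{u,b_1,b_2\}$.

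Once the tip at $a$ has been attached, the vertex $a_i$ matters only through the part of its leg outside the roof. We may therefore replace it by a representative, and both this representative and the roof are described from $u$. The same holds at $b$. Each of these sets of points has diameter $\Omega(D)$ and so fixes the scale.
\end{proof}

\subsection{Dynamic Programming Algorithm and Run-time Analysis}\label{sec:alg}

The algorithm generates $\Y(X)$ for every $X\subseteq S$ with $|X|\le3$, and lists all available rules. Subproblems are identified by their point sets and endpoints, regardless of how they were described. It evaluates them in order of increasing $|Y|$, taking $T$ before $F$ for equal sizes. It returns the best solution of $F(S)$ with at most $k$ sets, or a single cluster if none was found.

\begin{lemma}\label{lem:correct}
With high probability, the algorithm returns an optimal solution.
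\end{lemma}

\begin{proof}
Starting from $F(S)$, apply Lemmas~\ref{lem:piece}, \ref{lem:pocket}, and~\ref{lem:private} repeatedly.

\emph{Steps per level.} The potentials in Lemmas~\ref{lem:piece} and~\ref{lem:pocket} are $O(L)$ and drop by $\Omega_*(L)$ in each step. By Lemma~\ref{lem:near}, a cluster inside $U(C)$ has diameter $O(\psi)\diam C$. So a path enters only $O(1)$ private regions per level, and it has $O_*(1)$ nodes per level in all. In particular, the process terminates.

It also follows that $O_*(1)$ batches per square give every choice on a path a fresh batch. Samples are used only at levels within $O_*(1)$ of the level of a distance in $S$. The number of random choices is thus polynomial, as we assumed.

\emph{Property $(\star)$.} A step adds $O_*(1)$ regular constraints. Their lines have levels within $O_*(1)$ of that of the step, with three exceptions.
\begin{itemize}
\item A ray $\Gamma$ or a line $\ell$ from an earlier step may recur. It does so in only $O(1)$ later constraints on a path.
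\item A roof of scale $\rho$ becomes a constraint when the path enters it. The next node then has size $O(\rho)$, so this happens $O_*(1)$ times per level.
\item A hood of scale $\rho$ is converted when $L$ drops below $\rho/\eps^2$. For a given level of $\rho$, such a mark was either present when $L$ passed this threshold, or created at one of the $O_*(1)$ nodes of size $\Theta_*(\rho)$.
\end{itemize}
In each case the lines come from squares or boxes near the node, and sizes never increase. This proves $(\star)$, so all rules used are available.

\emph{Cost.} The decomposition pays for each edge of each cluster once, in~(R1). It counts each one-point cluster once in~(R1), and each other cluster once in~(R5). Hence the algorithm finds a solution with at most $k$ sets and at most the optimal cost.
\end{proof}

Let $M(k)=O(k^2)$ be the time needed for a $(\min,+)$-convolution of two real sequences of length $k+1$.

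\begin{theorem}[The $k$-cluster fencing problem]\label{thm:main}
For every fixed $\eta>0$, there is a randomized algorithm that, given $n$ points in the plane and an integer $k$, encloses the points by at most $k$ closed curves whose total length is minimum with high probability. Its running time is $O(n^{3+\eta}(n+M(k)))$, and in particular $O(n^{5+\eta})$.
\end{theorem}

\begin{proof}
We may assume $k<n$. Correctness is Lemma~\ref{lem:correct}.

Samples are drawn only when needed. The basic halfplanes involve $O_*(n^2\log n)$ squares and boxes. To locate an input point relative to a leg, we need only the $O(1)$ boxes at its distance from the start, which adds $O_*(n^2)$ boxes.

The cover of a box is computed in $O(n^2)$ time by a knapsack computation on the compressed quadtree. A value is tested for being suspicious in $O(n^2)$ time, by trying the intervals whose endpoints are the value itself or endpoints of projections. Crosses are drawn by rejection sampling. All of this takes $\tilde O(n^4)$ time.

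By~\eqref{eq:count}, there are $n^{3+24\eta_0+o(1)}$ candidate rules. For each, we list its sets, test its conditions, and look up its subproblems in $\tilde O(n)$ time. We evaluate it by one convolution. Choose $\psi$ so small that $24\eta_0<\eta$.
\end{proof}

\section{A Reduction from $(\min,+)$-Convolution}

Cygan et al.~\cite{CMWW} consider the problem of deciding, for integer sequences $\alpha,\beta,\delta$ of length $m$, whether $\delta_{i+j}\ge\alpha_i+\beta_j$ for all $i,j$. They show that an algorithm for it with running time $t(m)$ computes $(\min,+)$-convolutions of length $n$ in $O(t(\sqrt n)\,n\log n)$ time, up to factors polylogarithmic in the largest entry. After negating $\alpha$ and $\beta$ and reversing $\delta$, the decision problem is a special case of the problem below.

\begin{theorem}\label{thm:conv}
Let $\alpha,\beta,\delta$ be integer sequences indexed by $0,\dots,m$, with $m\ge1$. Computing $\min_{i+j+l=m}(\alpha_i+\beta_j+\delta_l)$ reduces in linear time to one instance of $k$-cluster fencing with $O(m)$ points. Hence a near-linear fencing algorithm would give an $\tilde O(n^{3/2})$ algorithm for $(\min,+)$-convolution of polynomially bounded integers.
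\end{theorem}

\begin{proof}
Shift and scale the sequences so that they start with $0$ and all entries have absolute value at most $1/100$.

The gadget for $\alpha$ has a \emph{base}, consisting of the points $(0,i/4)$ for integers $|i|\le4m$. It also has points $(x_i,0)$ for $1\le i\le m$, where $x_i>0$ is defined by
\[
2\sqrt{x_i^2+m^2}=2m+i+\alpha_i.
\]
The base and the first $i$ of these points have a hull of perimeter $4m+i+\alpha_i$. The left side of the equation has derivative at most $3/2$ in the relevant range, so $x_{i+1}-x_i\ge0.65$. Place the gadgets for $\alpha,\beta,\delta$ so far apart that no optimal cluster meets two of them, and let $k=2m+3$.

Call a clustering \emph{standard} if each base forms a cluster with a prefix of the other points of its gadget, and all remaining points are singletons. With prefixes of lengths $i,j,l$, its cost plus its number of clusters is $15m+3+\alpha_i+\beta_j+\delta_l$. It has exactly $k$ clusters when $i+j+l=m$.

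Any other clustering that respects the gadgets can be made standard by three operations:
\begin{itemize}
\item merging clusters that contain adjacent base points;
\item splitting clusters without base points into singletons;
\item absorbing singletons that lie in the hull of the cluster of a base.
\end{itemize}
Each operation lowers the cost plus the number of clusters by at least $0.3$, while standard clusterings differ in this quantity by at most $0.06$. So an optimal clustering is standard and has exactly $k$ clusters. Its cost is $13m+\min_{i+j+l=m}(\alpha_i+\beta_j+\delta_l)$.
\end{proof}

\end{document}
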